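\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tower}{\mathsf{tower}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\atp}{atp}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of elementary first-order model checking\\ for sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y, Pilipczuk, Soko{\l}owski, Stamoulis, and Toru\'nczyk proved that on
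every graph class of bounded elementary tree rank, a first-order sentence can be
tested in time linear in the graph and elementary in the sentence. Their proof
collapses the quantifier alternation hierarchy on the class and then performs
quantifier elimination. We give a short, self-contained proof that needs neither
step. It computes first-order types directly, using a greedy ranking of the
vertices and one Ehrenfeucht--Fra\"iss\'e argument. For classes that exclude a
tree of depth $d+1$ as a topological minor, the dependence on the sentence is a
tower of $d+2$ exponentials.
\end{abstract}

\section{Introduction}

The first-order model checking problem asks whether a graph $G$ satisfies a
sentence~$\phi$. On every nowhere dense class it can be solved in time
$g(|\phi|)\cdot|G|^{\Oh(1)}$, by a theorem of Grohe, Kreutzer, and
Siebertz~\cite{gks}. The function $g$ is enormous. Let $\tower(0,x)=x$ and
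$\tower(h+1,x)=2^{\tower(h,x)}$. We call a bound \emph{elementary} if it is at
most $\tower(h,x)$ for some fixed~$h$. Frick and Grohe~\cite{fg} showed that $g$
cannot be elementary even on trees, unless $\mathsf{FPT}=\mathsf{AW}[*]$.
Elementary bounds do hold for bounded degree~\cite{fg}, bounded
treedepth~\cite{gh}, and bounded pathwidth~\cite{lampis}.

Gajarsk\'y, Pilipczuk, Soko{\l}owski, Stamoulis, and Toru\'nczyk~\cite{source}
found a common reason for these three cases. Trees are rooted, and the
\emph{depth} of a tree is the largest number of vertices on a path starting at
its root. A tree $T$ is an \emph{$r$-shallow topological minor} of $G$ if $G$ has
a subgraph obtained from $T$ by replacing the edges with internally disjoint
paths of length at most $r+1$.

\begin{definition}[\cite{source}]\label{def:rank}
A class $\CC$ has \emph{elementary tree rank at most $d$} if there is an
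elementary function $f$ such that for every $r\in\N$, some tree of depth $d+1$
with at most $f(r)$ vertices is not an $r$-shallow topological minor of any graph
in~$\CC$. It has \emph{bounded elementary tree rank} if this holds for some~$d$.
\end{definition}

Their main theorem, in its linear-time form, reads as follows.

\begin{theorem}[\cite{source}]\label{thm:main}
For every class $\CC$ of bounded elementary tree rank there are an elementary
function $g$ and an algorithm that, given $G\in\CC$ and a first-order sentence
$\phi$, decides whether $G\models\phi$ in time $g(|\phi|)\cdot|G|$.
\end{theorem}

The proof in~\cite{source}, which to our knowledge is the only one so far, has
four stages. Tree rank is characterised by a batched splitter game. The game and
Gaifman's theorem~\cite{gaifman} are used to show that every formula is
equivalent on $\CC$ to one with few quantifier alternations. The quantifier
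elimination procedure for classes of bounded expansion~\cite{dkt} is then
reproved with explicit bounds, using low treedepth colourings and tree automata.
Finally, all short formulas with few alternations are evaluated, in order to
select the vertices on which a game tree should branch.

\subsection*{Contribution}

We give a new proof of Theorem~\ref{thm:main}. Of the four stages we keep only
the idea of branching on selected vertices. Our main observation is that the
pruned game tree of a small piece of the graph is a short string, and that this
string can itself be used to select vertices in the whole graph. No formula is
ever rewritten, and the quantifier rank stays the same throughout. The proof
assumes nothing beyond the definition of the Ehrenfeucht--Fra\"iss\'e game.

The running time is also easy to read off.

\begin{corollary}\label{cor:tower}
Let $T$ be a fixed tree of depth $d+1\ge2$. On graphs that exclude $T$ as a
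topological minor, first-order model checking can be solved in time
$\tower(d+2,\Oh(|\phi|))\cdot|G|$.
\end{corollary}

For $d=1$ this is the triply exponential bound of Frick and Grohe for bounded
degree. The estimates stated in~\cite{source} lead to a tower of height at least
$15d$. The lower bound in~\cite[Section~8]{source}, applied to forests of depth
at most $d$, shows that the height cannot be less than $d-5$ unless
$\mathsf{FPT}=\mathsf{AW}[*]$. We do not reprove that lower bound, nor the
collapse of the alternation hierarchy.

\subsection*{Discussion}

\paragraph{Related work.}
Each of our tools has close precedents. Lampis~\cite{lampis} sorts vertices into
boundedly many levels in the case of bounded pathwidth. Gajarsk\'y and
McCarty~\cite{gm} characterise tree rank by an efficiently computable ranking,
obtained by peeling off vertices in rounds. Section~\ref{sec:rankings} is a
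variant of their procedure, in which counting reachable vertices replaces the
search for a small separator. The resulting object resembles the $\ell$-vertex
rankings of Karpas, Neiman, and Smorodinsky~\cite{kns}, and the counting step is
the argument of Kierstead and Yang~\cite{ky} relating weak and strong colouring
numbers.

Recursing into local pieces, with removed edges recorded by colours, is the
scheme of~\cite{gks}. Locality theorems that preserve a suitable notion of rank
appear in~\cite{gks,gs,dt}. Our Lemma~\ref{lem:local} is closest to the results
on local types in~\cite{gppt,dms}, which compare vertices that are far apart.
We colour vertices by distance, which lets a simple strategy handle nearby
vertices as well.

Branching on representatives is due to Gajarsk\'y, Gorsky, and
Kreutzer~\cite{ggk}, and is used in~\cite{source}. Dreier, M\"ahlmann, and
Siebertz~\cite{dms} combine it with a recursion into local pieces. Dreier,
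M\"ahlmann, and Toru\'nczyk~\cite{dmt} store types as trees whose size depends
only on the types realised in the graph, and they bound the number of realised
types by a separate theorem. We store types in the same way, but our bound comes
from the recursion itself.

\section{Proof overview}

Let $q$ be the quantifier rank of $\phi$. We first sort the vertices into $d$
levels so that every ball of radius about $2^q$ contains few vertices of the top
level, and so that the same holds after the top level is removed
(Section~\ref{sec:rankings}). We then alternate between two tasks: computing the
rank-$q$ types of all vertices, and computing short \emph{labels} such that
vertices with equal labels have equal types.

Types for $d-1$ levels give labels for $d$ levels. We cover the graph by pieces
with few top vertices, isolate these vertices, and label each vertex by its type
in its piece. Section~\ref{sec:locality} shows that this is correct.

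Labels for $d$ levels give types for $d$ levels. If labels have $s$ bits, then
each quantifier needs to range over only about $2^s$ representatives. The game
tree therefore has about $2^{sq}$ nodes, and the type is this tree with
repetitions removed. So each level costs one exponential, whereas each quantifier
costs only a factor in the exponent (Section~\ref{sec:mc}).

\section{Preliminaries}

Graphs are finite, simple, nonempty, and given by adjacency lists. We write
$|G|=|V(G)|$, $\|G\|=|V(G)|+|E(G)|$, and $[m]=\{1,\dots,m\}$. Running times refer
to the word RAM. The number $d\ge1$ is a constant, and $\poly$ denotes a
polynomial that may depend on~$d$. Bounds of the form $\tower(h,\poly(m))$ are
closed under sums, products, and replacing $m$ by $\poly(m)$.

\paragraph{Types.}
In a \emph{coloured graph}, every vertex carries a binary string, its
\emph{colour}. The \emph{atomic type} $\atp(G,\bar a)$ of a tuple $\bar a$ lists
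the colours of its entries and says which entries are equal and which are
adjacent. The \emph{type of rank $k$} is defined by
\[
\tp_0(G,\bar a)=\atp(G,\bar a),\qquad
\tp_{k+1}(G,\bar a)=\bigl(\atp(G,\bar a),\ \{\tp_k(G,\bar av): v\in V(G)\}\bigr).
\]
We encode types as binary strings, writing each set as a sorted list without
repetitions. Thus equal types are equal strings, even if they come from different
graphs.

We write $(G,\bar a)\equiv_k(H,\bar b)$ if $\tp_k(G,\bar a)=\tp_k(H,\bar b)$.
Unfolding the definition, this says that Duplicator wins the $k$-round
Ehrenfeucht--Fra\"iss\'e game on $(G,\bar a)$ and $(H,\bar b)$. A formula of
quantifier rank at most $k$ can be evaluated from $\tp_k(G,\bar a)$ in time
polynomial in the lengths of the formula and of the type: atoms are read from the
atomic type, and a quantifier ranges over the members of the set.

\section{Rankings}\label{sec:rankings}

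\begin{definition}
A \emph{$(d,m,\ell)$-ranking} of a graph gives every vertex a \emph{level} in
$[d]$ and a \emph{tag} in $[m]$, so that every path of length at most $\ell$
between two distinct vertices with the same level and the same tag contains a
vertex of higher level.
\end{definition}

A ranking restricts to a ranking of any subgraph. Also, distinct vertices of
level $d$ with the same tag are at distance more than~$\ell$.

\begin{lemma}\label{lem:ranking}
Let $\ell,t\ge1$ and $m=t^{d\ell^d}$. Suppose that some tree $T$ of depth $d+1$
with $\ell|T|\le t$ is not an $(\ell-1)$-shallow topological minor of $G$. Then
$G$ has at most $m|G|$ edges, and given $G$, $\ell$, and $t$ one can compute a
$(d,m,\ell)$-ranking of $G$ in time $\poly(m)\cdot|G|$.
\end{lemma}

\begin{proof}
Call a path \emph{short} if its length is at most $\ell$; length $0$ is allowed.
Let $m_0=1$ and $m_i=(tm_{i-1})^\ell$, so that $m_0\le\dots\le m_d\le m$. Let
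$U_1=V(G)$. For $i=1,\dots,d$ and $v\in U_i$, let $R_i(v)$ be the set of vertices
of $U_i$ reachable from $v$ by a short path with no internal vertex in $U_i$, and
let
\[
U_{i+1}=\{v\in U_i: |R_i(v)|>tm_{i-1}\}.
\]
The level of $v$ is the largest $j\le d+1$ with $v\in U_j$. If $v$ has level
$j\le d$, we write $R(v)=R_j(v)$. Then $v\in R(v)$ and $|R(v)|\le tm_{j-1}$.

\paragraph{Few vertices are reachable through low levels.}
For $0\le i\le d$, let $W_i(v)$ be the set of vertices $u$ of level at least $i$
that are reachable from $v$ by a short path whose vertices other than $u$ have
level at most~$i$. We claim that
\begin{equation}\label{eq:reach}
|W_i(v)|\le m_i .
\end{equation}
If the level of $v$ exceeds $i$, as is always the case for $i=0$, then
$W_i(v)=\{v\}$. Otherwise, consider a path witnessing $u\in W_i(v)$. Call a vertex
on it a \emph{record} if no earlier vertex has a higher level. Both $v$ and $u$
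are records. If $x$ and $y$ are consecutive records, then $x$ has some level
$j\le i$, the vertices between them have level below $j$, and $y\in U_j$. Hence
$y\in R(x)$. Repeating $v$ at the start if necessary, we reach $u$ from $v$ in
exactly $\ell$ steps, each going from a vertex $x$ of level at most $i$ to a
member of $R(x)$. Each step has at most $tm_{i-1}$ options, which
proves~\eqref{eq:reach}.

\paragraph{No vertex has level $d+1$.}
Let $i\in[d]$, let $v\in U_{i+1}$, and let $F$ be a set of fewer than $t$ vertices
with $v\notin F$. We claim that some short path from $v$ to $U_i-\{v\}$
avoids~$F$. Indeed, fix a witnessing path $P_u$ for each $u\in R_i(v)-\{v\}$.
There are at least $tm_{i-1}$ such paths. If $x\in F$ lies on $P_u$, then the part
of $P_u$ from $x$ to $u$ shows that $u\in W_{i-1}(x)$. By~\eqref{eq:reach}, the
set $F$ meets at most $|F|m_{i-1}<tm_{i-1}$ of the paths, and the claim follows.

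Suppose that $U_{d+1}\ne\emptyset$. Map the root of $T$ into $U_{d+1}$, and embed
the edges of $T$ one by one from the root down, sending the nodes at distance $k$
from the root into $U_{d+1-k}$. To embed an edge, apply the claim to the image $v$
of its parent end, with $F$ consisting of all other vertices used so far. At most
$\ell|T|\le t$ vertices are ever used, so $|F|<t$. We obtain $T$ as an
$(\ell-1)$-shallow topological minor of $G$, a contradiction.

\paragraph{Tags and edges.}
Say that distinct vertices $u,v$ of level $i$ \emph{conflict} if they are joined
by a short path in $G-U_{i+1}$. Then $u,v\in W_i(v)$, so every vertex has fewer
than $m$ conflicts. Greedily choosing tags in $[m]$ that differ on conflicting
vertices gives the ranking. Every edge can be written as $vu$ with $u\in R(v)$, by
taking for $v$ an end of smallest level. Hence there are at most $m|G|$ edges.

\paragraph{Running time.}
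Given sets $U$ and $A$, let $S_p(v)$ be the set of vertices of $U$ reachable from
$v$ by a path of length at most $p$ with all internal vertices in $A$. Then
\[
S_0(v)=\{v\}\cap U,\qquad
S_{p+1}(v)=(N[v]\cap U)\ \cup\bigcup_{w\in N(v)\cap A}S_p(w),
\]
where $N(v)$ and $N[v]$ are the open and closed neighbourhoods of $v$. We run
this recurrence for $\ell$ rounds, keeping only $m+1$ elements of any larger set.
This finds $\min(m+1,|S_\ell(v)|)$ elements of each $S_\ell(v)$, because a union
involving a truncated set still has at least $m+1$ elements. It takes time
$\poly(m)\cdot\|G\|$, as $\ell\le t\le m$. Taking $U=U_i$ and $A=V(G)-U_i$
determines $U_{i+1}$. Working in $G-U_{i+1}$, with $U=U_i-U_{i+1}$ and all
vertices in $A$, lists the conflicts at level~$i$.
\end{proof}

\section{Locality}\label{sec:locality}

From now on $q\ge1$ is the quantifier rank, and we set
\[
r=2^q,\qquad \ell=4r+1 .
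\]
For a coloured graph $G$ and $Z\subseteq V(G)$, let $G\langle Z\rangle$ be the
subgraph induced by the vertices at distance at most $r$ from $Z$, in which the
colour of every vertex is extended by its distance from $Z$.

\begin{lemma}\label{lem:local}
Let $u,v\in Z$, and let $K$ and $K'$ be the connected components of
$G\langle Z\rangle$ containing $u$ and $v$, respectively. If
$(K,u)\equiv_q(K',v)$, then $(G,u)\equiv_q(G,v)$.
\end{lemma}

\begin{proof}
Let $H=G\langle Z\rangle$. First, $(H,u)\equiv_q(H,v)$. Duplicator uses the given
strategy between $K$ on the left and $K'$ on the right. If $K\ne K'$, she uses a
second, independent run of it between $K$ on the right and $K'$ on the left. She
copies every move in any other component. This wins, as no edge joins different
components.

Now consider the game on $(G,u)$ and $(G,v)$. Let $\delta(x)$ be the distance from
$x$ to $Z$, possibly infinite. When $k$ rounds remain, Duplicator maintains an
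integer $s\ge0$ with $s+2^k\le r$ such that each pair $(a,b)$ chosen so far,
including $(u,v)$, is either
\begin{itemize}
\item \emph{inner}: $\delta(a)=\delta(b)\le s$, or
\item \emph{outer}: $a=b$ and $\delta(a)>s+2^k$.
\end{itemize}
She also ensures that the inner pairs form a position from which she can win $k$
more rounds in $H$. Initially this holds with $s=0$.

Suppose that $k\ge1$ and Spoiler picks $x$, on either side. If
$\delta(x)>s+2^{k-1}$, Duplicator answers with $x$ and keeps $s$. Otherwise $x$
lies in $H$. She then answers according to her strategy in $H$, which preserves
$\delta$ because $\delta$ is part of the colour, and she increases $s$ by
$2^{k-1}$. In both cases the invariant holds for $k-1$.

At the end, the inner pairs form a partial isomorphism of $G$, and so do the outer
pairs. Inner vertices have $\delta\le s$ and outer vertices have $\delta\ge s+2$,
so no inner vertex is equal or adjacent to an outer one. Hence Duplicator wins.
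\end{proof}

\section{Model checking}\label{sec:mc}

A \emph{$(d,m)$-instance} consists of a number $q\ge1$ with $2^q\le m$, a coloured
graph $G$ whose colours have length at most $m$, and a $(d,m,\ell)$-ranking
of~$G$. A labelling of $V(G)$ by binary strings is \emph{sound} if
$(G,u)\equiv_q(G,v)$ whenever $u$ and $v$ have the same label.

\begin{proposition}\label{prop:types}
For every fixed $d\ge1$, the following hold for $(d,m)$-instances.
\begin{description}
\item[$(\mathrm L_d)$] A sound labelling, with labels of length at most
$\tower(d-1,\poly(m))$, can be computed in time
$\tower(d-1,\poly(m))\cdot\|G\|$.
\item[$(\mathrm T_d)$] The types $\tp_q(G,v)$ of all vertices $v$ have length at
most $\tower(d,\poly(m))$, and they can be computed in time
$\tower(d,\poly(m))\cdot\|G\|$.
\end{description}
\end{proposition}

The proposition follows from the next two lemmas by induction on $d$.

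\begin{lemma}\label{lem:labels}
Statement $(\mathrm L_1)$ holds, and $(\mathrm T_{d-1})$ implies $(\mathrm L_d)$
for every $d>1$.
\end{lemma}

\begin{proof}
Call the vertices of level $d$ \emph{top} vertices. For $j\in[m]$, let $Z_j$ be
the set of vertices at distance at most $r$ from a top vertex with tag $j$. Let
$Z_0$ be the set of all remaining vertices. The \emph{pieces} are the connected
components of $G\langle Z_0\rangle,\dots,G\langle Z_m\rangle$. Their total size is
at most $(m+1)\|G\|$, and breadth-first search finds them in time
$\poly(m)\cdot\|G\|$.

The top vertices in any one piece have distinct tags. Indeed,
$G\langle Z_0\rangle$ contains no top vertex. For $j\ge1$, the vertex set of
$G\langle Z_j\rangle$ is the union of the balls of radius $2r$ around the top
vertices with tag $j$. These centres are at pairwise distance more than $4r+1$, so
the balls are disjoint and no edge joins two of them. Thus each piece lies in one
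ball. Any two of its vertices are at distance at most $4r<\ell$ in $G$, so two top
vertices in it cannot share a tag.

For a vertex $v$, let $j(v)$ be the least index with $v\in Z_{j(v)}$, and let
$K_v$ be the component of $G\langle Z_{j(v)}\rangle$ containing $v$. We will
compute strings $\sigma(v)$ such that
\begin{equation}\label{eq:sigma}
\sigma(u)=\sigma(v)\quad\Longrightarrow\quad (K_u,u)\equiv_q(K_v,v).
\end{equation}
By Lemma~\ref{lem:local}, the labelling $v\mapsto(j(v),\sigma(v))$ is then sound.

If $d=1$, then all vertices are top vertices, so every piece has at most $m$
vertices. Let $\sigma(v)=\atp(K_v,v\bar w)$, where $\bar w$ lists the vertices of
$K_v$ in any order. This string determines $(K_v,v)$ up to isomorphism. It has
length $\poly(m)$ and is computed in time $\poly(m)$.

Let $d>1$. We turn each piece $K$ into a graph $K^*$ as follows. Extend the colour
of each vertex by two items: its tag if it is a top vertex (and $0$ otherwise),
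and the set of tags of its top neighbours in $K$. Then delete all edges incident
with top vertices, and move these now isolated vertices to level~$1$. The result
is a $(d-1,\poly(m))$-instance with the same~$q$. We apply $(\mathrm T_{d-1})$ to
every $K^*$ and set $\sigma(v)=\tp_q(K_v^*,v)$. The length of the labels and the
total time are as required.

Since the top vertices of $K$ have distinct tags, two vertices are adjacent in $K$
if and only if they are adjacent in $K^*$ or the first item of one belongs to the
second item of the other. So every partial isomorphism between $K_u^*$ and $K_v^*$
is also one between $K_u$ and $K_v$. This proves~\eqref{eq:sigma}.
\end{proof}

\begin{lemma}\label{lem:types}
For every $d\ge1$, statement $(\mathrm L_d)$ implies $(\mathrm T_d)$.
\end{lemma}

\begin{proof}
For a tuple $\bar a$ of at most $q$ vertices, let $G_{\bar a}$ be $G$ with the
colour of every vertex $v$ replaced by $\atp(G,\bar av)$. With the same ranking,
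this is a $(d,\poly(m))$-instance. Apply $(\mathrm L_d)$ to it, and let
$X(\bar a)$ contain one vertex for each label that occurs. The labels have length
at most some $s=\tower(d-1,\poly(m))$, so $|X(\bar a)|<b$, where $b=2^{s+1}$.

If $u$ and $v$ have the same label, then $(G_{\bar a},u)\equiv_q(G_{\bar a},v)$.
The same strategy of Duplicator shows that $(G,\bar au)\equiv_q(G,\bar av)$,
because the new colours record the old colours and all equalities and adjacencies
with $\bar a$. Hence, for every $k<q$,
\begin{equation}\label{eq:branch}
\tp_{k+1}(G,\bar a)=
\bigl(\atp(G,\bar a),\ \{\tp_k(G,\bar av): v\in X(\bar a)\}\bigr).
\end{equation}
We first compute $X(\varepsilon)$, where $\varepsilon$ is the empty tuple. For
each $v\in X(\varepsilon)$ we compute $\tp_q(G,v)$ by the
recursion~\eqref{eq:branch}. Every other vertex then copies the type of the member
of $X(\varepsilon)$ with the same label.

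The tuples visited form a tree with fewer than $b$ children per node, and they
have length at most $q+1$. Their number is therefore at most
\[
b^{q+1}=2^{(s+1)(q+1)}\le\tower(d,\poly(m)).
\]
Each computed type is a nested list of at most $b^{q+1}$ atomic types, so its
length is at most $b^{q+1}\cdot\poly(m)\le\tower(d,\poly(m))$. For each tuple we
make at most one call to $(\mathrm L_d)$, choose representatives using a table
indexed by labels, and sort fewer than $b$ types to remove repetitions. The total
time is $\tower(d,\poly(m))\cdot\|G\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\ge1$ and $f$ be as in Definition~\ref{def:rank}, and fix $h$ with
$f(x)\le\tower(h,x)$ for all~$x$. Let $q\ge1$ be the quantifier rank of $\phi$,
and put
\[
\ell=2^{q+2}+1,\qquad t=\ell\cdot\tower(h,\ell),\qquad m=t^{d\ell^d}.
\]
As $t\ge\ell f(\ell-1)$, Lemma~\ref{lem:ranking} applies to every $G\in\CC$. It
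gives $\|G\|\le(m+1)|G|$ and a $(d,m,\ell)$-ranking. Giving every vertex the empty
colour, we obtain a $(d,m)$-instance. By Proposition~\ref{prop:types} we compute
$\tp_q(G,v)$ for some vertex $v$, and we evaluate $\phi$ from this type. The total
time is
\[
\tower(d,\poly(m))\cdot\poly(|\phi|)\cdot|G|.
\]
Since $d$ and $h$ are constants, $m$ is elementary in $q\le|\phi|$, and the
theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
In the previous proof we may take $t=\ell|T|$. Then $m\le\tower(2,\Oh(q))$, so
$\tower(d,\poly(m))\le\tower(d+2,\Oh(q))$.
\end{proof}

\section{Open problems}

For classes excluding a tree of depth $d+1$ as a topological minor, the best
possible height of the tower lies between $d-5$ and $d+2$, assuming
$\mathsf{FPT}\ne\mathsf{AW}[*]$. It would be good to know its exact value. The
main question left open in~\cite{source} is whether elementary model checking
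extends to dense classes that do not transduce all trees of some fixed depth. The
proof of Lemma~\ref{lem:types} makes no use of sparsity. For such classes it would
therefore suffice to compute, in elementary fixed-parameter time, sound labels of
elementary length for coloured graphs from the class.

\end{document}
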